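\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Canonical fibers of irregular 3-folds]{Sharp bounds for the canonical fibers of 3-folds of irregularity at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
Let $X$ be a minimal 3-fold of general type with $q(X)\ge 4$ whose canonical map is of fiber type, and let $F$ be a smooth model of a component of a general fiber.

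1) If $X$ is Gorenstein, then $p_g(F)\le 29$ when $F$ is a surface and $g(F)\le 145$ when $F$ is a curve. These bounds drop to $p_g(F)=1$ for $q(X)\ge5$ and to $g(F)\le 28$ for $q(X)\ge 19$. All four bounds are attained.

2) The bounds $1$ and $28$ hold without the Gorenstein condition if the Albanese image of $X$ is not a surface, or if $X$ maps onto a curve of genus at least $3$.
\end{abstract}
\maketitle

\section{\bf Introduction}

All varieties are complex and projective.

Suppose that the canonical map of a 3-fold $X$ of general type is of fiber type, that is, its image is a curve or a surface. Let $F$ be a smooth model of an irreducible component of a general fiber. For $X$ minimal and Gorenstein, Chen and Hacon \cite[Theorem 1.1]{CH} proved that $g(F)\le 487$ if $F$ is a curve and $p_g(F)\le 434$ if $F$ is a surface, and they asked for sharp bounds \cite[Question 4.2]{CH}. M.~Chen and Z.~Jiang \cite{CJ} showed that there is no bound for arbitrary minimal 3-folds.

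This note shows that the irregularity controls both the size of the bounds and the need for the Gorenstein condition. Our first result gives sharp bounds.

\begin{thm}\label{main}
Let $X$ be a Gorenstein minimal 3-fold of general type whose canonical map is of fiber type. Assume that $q(X)\ge4$.

(1) If $F$ is a surface, then $p_g(F)\le 29$. Moreover $p_g(F)=1$ if $q(X)\ge5$.

(2) If $F$ is a curve, then $g(F)\le 145$. Moreover $g(F)\le 64$ if $q(X)\ge5$, and $g(F)\le 28$ if $q(X)\ge19$.

There are smooth canonically polarized 3-folds with $q=4$ attaining the values $29$ and $145$, and with any given $q\ge5$ attaining the values $1$ and $28$.
\end{thm}

\begin{rem}
1) Chen and Cui \cite{CC} proved $g(F)\le91$ for $p_g(X)\ge183$ and $p_g(F)\le37$ for $p_g(X)\ge3890$. Their examples reach $g(F)=13$ and $p_g(F)=19$. Our examples with $g(F)=28$ have unbounded $p_g(X)$.

2) The bound in (1) is optimal for each $q(X)\ge4$, and the bound in (2) for $q(X)=4$ and each $q(X)\ge19$. For $5\le q(X)\le18$ we only show that the optimal bound for curves lies between $28$ and $64$. For $q(X)\le3$ see Remark \ref{small}.

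3) The boundedness theorem for surfaces is due to Beauville \cite{Be}. For generically finite canonical maps of 3-folds, see Du and Hu \cite{DH} and the references there.
\end{rem}

Our second result makes no assumption on the singularities of a minimal model.

\begin{thm}\label{free}
Let $V$ be a smooth 3-fold of general type whose canonical map is of fiber type. Assume one of the following:

(a) $V$ maps onto a curve of genus at least $3$;

(b) $q(V)\ge4$ and the Albanese image of $V$ is not a surface.

\noindent Then $p_g(F)=1$ if $F$ is a surface, and $g(F)\le28$ if $F$ is a curve.
\end{thm}

\begin{rem}
1) Both bounds are sharp. If $q(V)=3$ is allowed in (b), then there is no bound at all (Example \ref{q3}).

2) The closest earlier work is that of Cai and Viehweg \cite{CV} on canonical pencils. When $F$ is a surface, they proved $p_g(F)=1$ in case (b), and they showed that for $q\ge5$ the canonical map factors through the Albanese map. The new part of Theorem \ref{free} is the case of curves. Theorem \ref{main}(1) extends the conclusion $p_g(F)=1$ to all Gorenstein minimal 3-folds with $q\ge5$.
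\end{rem}

\section{\bf Bounds without the Gorenstein condition}

\begin{setup}\label{notation}{\bf Notation.}
A {\it fibration} is a surjective morphism with connected fibers. A {\it pencil of genus $b$} is a fibration $h:V\to B$ onto a smooth curve of genus $b$. For $V$ smooth, the sheaves $R^ih_*\omega_{V/B}$ are nef vector bundles (see \cite{Ko}). By a theorem of Fujita, $h_*\omega_{V/B}$ is the direct sum of an ample bundle and a unitary flat bundle (see \cite{CD}).

Let $V$ be a smooth 3-fold of general type with canonical map of fiber type. Put $N=p_g(V)$ and $q=q(V)$, and let $a:V\to A$ be the Albanese map. After blowing up $V$, we have a fibration $f:V\to W$ with general fiber $F$, where $W$ is a smooth curve or surface. The movable part of $|K_V|$ is $M=f^*\Delta$, where $|\Delta|$ is free and big and $h^0(\Delta)=N$.
\end{setup}

The following lemma is of Clifford type. Compare \cite{Ch} for $\rho=1$, and \cite{LL} for semistable bundles.

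\begin{lem}\label{rank}
Let $h:V\to B$ be a pencil of genus $b\ge2$ on a smooth variety of any dimension. Let $S$ be a general fiber, and assume $r:=p_g(S)>0$. Let $\rho$ be the rank of $H^0(K_V)\to H^0(K_S)$. Then
$$(r-\rho)(b-1)\le\rho-1.$$
In particular, $\rho\le1$ implies $r=1$.
\end{lem}
\begin{proof}
Put $\EE=h_*\omega_V$. By Riemann--Roch $h^0(\EE)>0$, so $\rho\ge1$. Let $\EE'\subset\EE$ be the subbundle of rank $\rho$ generically generated by $H^0(\EE)$. Let $\EE_1\subset\EE'$ be a subbundle, possibly zero, of maximal rank among those with $H^1=0$. Let $\bar\rho$ be the rank of $\EE'/\EE_1$.

Sections of $\EE/\EE_1$ lift to $\EE$, so they lie in $\EE'/\EE_1$. By maximality, every nonzero subbundle of $\EE'/\EE_1$ has $H^1\neq0$, and hence has a nonzero map to $\omega_B$. Thus $\EE'/\EE_1$ has a filtration whose $\bar\rho$ graded pieces are subsheaves of $\omega_B$. Since $(\EE/\EE_1)\otimes\omega_B^{-1}$ is nef, we get
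$$(r-\rho+\bar\rho)(b-1)\le h^0(\EE/\EE_1)=h^0(\EE'/\EE_1)\le\bar\rho\, b.$$
Therefore $(r-\rho)(b-1)\le\bar\rho\le\rho$.

Suppose that $(r-\rho)(b-1)=\rho$. Then $\EE_1=0$, $h^1(\EE)=0$, $\deg h_*\omega_{V/B}=0$, and every graded piece is $\omega_B$. So $h_*\omega_{V/B}$ is unitary flat and has a nonzero section. It then has a trivial summand, which contradicts $h^1(\EE)=0$.
\end{proof}

For regular fibers with $p_g\le3$, arguments close to the next one appear in the proof of \cite[Theorem 3.2]{CC}.

\begin{prop}\label{pencil}
In the notation of \ref{notation}, assume $q\ge3$. Let $h:V\to B$ be a pencil of genus $b\ge2$ with general fiber $S$. Then one of the following holds:

(i) $F$ is a surface with $p_g(F)=1$, or a curve with $g(F)\le28$;

(ii) $b=2$, $\deg h_*\omega_{V/B}=0$, and $H^0(K_V)\to H^0(K_S)$ is bijective.
\end{prop}
\begin{proof}
Keep $r$ and $\rho$ as above. If $h(F)=B$, then $f(S)=W$, so $H^0(K_V)\to H^0(K_S)$ is injective. Hence
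$$r\ge N\ge r(b-1)+\deg h_*\omega_{V/B},$$
and (ii) holds.

Assume that $h$ contracts $F$. If $F$ is a surface, then $F=S$ and $\rho=1$, so $p_g(F)=1$ by Lemma \ref{rank}.

If $F$ is a curve, then $|K_V|$ cuts out on $S$ a system of dimension $n=\rho-1\ge1$, composed with a pencil of curves $F$. Let $S_0$ be the minimal model of $S$, and let $C\subset S_0$ be the image of $F$. Then $C$ is nef and $K_{S_0}-nC$ is pseudo-effective. So $nK_{S_0}\cdot C\le K_{S_0}^2$ and $nC^2\le K_{S_0}\cdot C$. By the Bogomolov--Miyaoka--Yau inequality,
$$2g(F)-2\le\Big(\frac1n+\frac1{n^2}\Big)\,9\chi(\OO_S).$$
Lemma \ref{rank} gives $r\le2n+1$. For $n\ge2$, the right side is thus at most $18(n+1)^2/n^2<41$. For $n=1$, either $r=2$, or $r=3$ and $b=2$. In the second case $q(S)\ge q-b\ge1$. In both cases $\chi(\OO_S)\le3$, and so $g(F)\le28$.
\end{proof}

\begin{setup}\label{dec}{\bf The decomposition theorem.}
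We use the following theorem of J.~A.~Chen and Z.~Jiang, in the form proved in \cite[Theorem A]{PPS}. Let $g$ be a morphism from a smooth variety $V$ to an abelian variety. Then
$$g_*\omega_V\cong\bigoplus_i\alpha_i\otimes p_i^*\mathcal F_i,$$
where the $\alpha_i$ are torsion line bundles, the $p_i$ are quotient maps of abelian varieties with connected kernels, and the $\mathcal F_i$ are M-regular. An M-regular sheaf is continuously globally generated \cite{PP}. By semicontinuity, a nonzero one therefore has a nonzero section.
\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{free}.}
Case (a) follows from Proposition \ref{pencil}. If $a(V)$ is a curve, then it has genus $q$. So we may assume that $\dim a(V)=3$ and $q\ge4$. Let $A_0$ be the identity component of the stabilizer of $a(V)$, and put $Z=a(V)/A_0\subset A/A_0$. Then $\dim Z>0$, and $Z$ has finite stabilizer.

If $Z$ is a curve, we obtain a pencil $h:V\to B$ of genus at least $2$. There are 1-forms $\alpha_1,\alpha_2$ on $V$ with $\alpha_1\wedge\alpha_2|_S\ne0$. Choose a nonzero 1-form $\beta$ on $B$ vanishing at the point $h(S)$. Then $h^*\beta\wedge\alpha_1\wedge\alpha_2$ is nonzero and vanishes along $S$. This excludes (ii) of Proposition \ref{pencil}, so (i) holds.

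It remains to exclude $\dim Z\ge2$. The Gauss map of $Z$ is generically finite \cite[(4.14)]{GH}, and it is defined by wedge products of 1-forms. Hence $\dim Z=3$ is impossible.

Suppose $\dim Z=2$, so that $A_0$ is an elliptic curve. After blowing up, $g:V\to A/A_0$ factors through a fibration $V\to Y$, with $Y$ smooth and generically finite over $Z$. Then $V$ is generically finite over the elliptic bundle $V_1=A\times_{A/A_0}Y$. Writing $g_1$ for the map $V_1\to A/A_0$, the trace gives a splitting
$$g_*\omega_V=g_{1*}\omega_{V_1}\oplus\mathcal F.$$
Here $\mathcal F\ne0$, because the fibers of $V\to Y$ have genus at least $2$. Every nonzero summand of $g_*\omega_V$ has support $Z$, so all the $p_i$ in \ref{dec} are isomorphisms. Thus $\mathcal F$ is M-regular, and there is a nonzero $s\in H^0(K_V)$ with trace zero.

The ratios of the 3-forms pulled back from $A$ generate a subfield of $\C(Y)$ of transcendence degree $2$. Let $s_0\neq 0$ be such a form. The trace is $\C(Y)$-linear, so $s/s_0\notin\C(Y)$. Since $\C(Y)$ is algebraically closed in $\C(V)$, the canonical map of $V$ is generically finite, a contradiction. \qed
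\end{setup}

\section{\bf Proof of Theorem \ref{main}}

In this section $X$ is a Gorenstein minimal 3-fold of general type with canonical map of fiber type. As in \cite{CH}, minimal means that $X$ is $\Q$-factorial and terminal and $K_X$ is nef. We apply the notation of \ref{notation} to a smooth model $\pi:X'\to X$, which we blow up further when needed. Put $L=\pi^*K_X$ and $\chi=\chi(\omega_X)$. Note that $L-M$ is effective.

\begin{setup}{\bf Known inequalities.}
By \cite[Theorem 1.1]{GKPT} we have $3K_X^3\le8K_X\cdot c_2(X)$. Since $X$ is Gorenstein, $K_X\cdot c_2(X)=24\chi$. Hence
\begin{equation}\label{MY}
K_X^3\le64\chi.
\end{equation}
If $F$ is a curve, then $N\ge3$, and \cite[Proposition 3.1]{CC} gives
\begin{equation}\label{curve}
2g(F)-2\le\Big(2+\frac1{N-2}\Big)\frac{K_X^3}{N-2}.
\end{equation}
If $F$ is a surface with minimal model $F_0$, then \cite[Proposition 2.5(2)]{CH} gives
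\begin{equation}\label{surf}
K_{F_0}^2\le\frac{N^2}{(N-1)^3}K_X^3.
\end{equation}
We also use Xiao's theorem \cite{X1}: if a surface $Y$ has a fibration over $\mathbb P^1$ with fibers of genus $\tau$, then $\tau\ge2q(Y)-1$.
\end{setup}

\begin{lem}\label{P2}
If $F$ is a surface, then $(N-1)p_g(F)\le\frac12K_X^3+2\chi+q-1$.
\end{lem}
\begin{proof}
We have $R^2f_*\omega_{X'}=\omega_W$ and $h^1(R^1f_*\omega_{X'})=q-g(W)$. Hence
$$\chi(f_*\omega_{X'})=\chi+\chi(R^1f_*\omega_{X'})-\chi(\omega_W)\ge\chi-q+1.$$
Since $\deg\Delta\ge N-1$, the lemma follows from
\begin{align*}
\tfrac12K_X^3+3\chi=h^0(2K_X)&\ge h^0(f_*\omega_{X'}\otimes\OO_W(\Delta))\\
&\ge\chi(f_*\omega_{X'})+p_g(F)\deg\Delta.\qedhere
\end{align*}
\end{proof}

We need a standard consequence of stable reduction. We call a $\Q$-divisor {\it $\Q$-effective} if it is $\Q$-linearly equivalent to an effective one.

\begin{lem}\label{psi}
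Let $h:X'\to Y$ be a fibration onto a smooth surface, with general fiber $G$ of genus $\gamma\ge2$. Let $\NN\subset\Omega^1_{X'}$ be the saturation of $h^*\Omega^1_Y$. After blowing up $X'$, there is a nef $\Q$-divisor $P$ with $P\cdot G=2\gamma-2$ such that:

(1) $c_1(\Omega^1_{X'}/\NN)-P$ is $\Q$-effective;

(2) if $D$ is nef and $h^*K_Y-D$ is $\Q$-effective, then $L-D-P$ is $\Q$-effective.
\end{lem}
\begin{proof}
Make the moduli map from $X'$ to the coarse space $\overline M_{\gamma,1}$ a morphism. Let $P$ be the pull-back of the nef class $\psi$, the relative dualizing class of the universal curve. Put $\mathcal Q=\Omega^1_{X'}/\NN$; this is the image of $\Omega^1_{X'}$ in $\Omega^1_{\C(X')/\C(Y)}$. Along the smooth fibers of $h$, both $P$ and $\mathcal Q$ are identified with $\omega_{X'/Y}$. It remains to compare them at a general point of a prime divisor $E$ with $h(E)\ne Y$.

Let $e$ be a local equation of $E$. Some nonzero $t\in\C(Y)$ vanishes along $E$, and the relation $dt/t=0$ shows that $de/e\in\mathcal Q$. So $\mathcal Q$ is also the image of $\Omega^1_{X'}(\log E)$.

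Take a generically finite $Y''\to Y$ over which the family has a stable model $\mathcal C\to Y''$. Take a resolution $X''\to\mathcal C$ with a morphism $\mu:X''\to X'$, and a divisor $E''$ dominating $E$. At a general point of $E''$ we have $\mu^*\Omega^1_{X'}(\log E)=\Omega^1_{X''}(\log E'')$. Now $\mu^*P$ is the pull-back of $\omega_{\mathcal C/Y''}$, which is generated, locally analytically, by forms $dx/x$. Such forms have at most a logarithmic pole along $E''$, so they lie in $\mu^*\mathcal Q$. This proves (1).

Since $c_1(\NN)-h^*K_Y$ is effective, $K_{X'}-D-P$ is $\Q$-effective. The divisor $K_{X'}-L$ is $\pi$-exceptional and $D+P$ is nef, so (2) follows from the negativity lemma.
\end{proof}

\begin{setup}\label{red}{\bf A reduction.}
Let $q\ge4$. By Theorem \ref{free}, we may assume that $Z=a(X)$ is a surface and that $X'$ has no pencil of genus at least $3$. We keep these assumptions through \ref{end}. The stabilizer of $Z$ is finite, since otherwise $Z$ would map onto a curve of genus at least $q-1$.

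Let $Y$ be the smooth minimal model of the surface in the Stein factorization of $X\to Z$. It is of general type and $q(Y)=q$. We may assume that $h:X'\to Y$ is a fibration. Let $G$, $\gamma$ and $P$ be as in Lemma \ref{psi}, and put $D=h^*K_Y$. The Albanese map is a morphism on $X$, so $L\cdot G=2\gamma-2$.

By Beauville's appendix to \cite{De}, $p_g(Y)\ge2q-4$, with equality only for a product of curves of genera $2$ and $q-2$. By \cite{De}, $K_Y^2\ge2p_g(Y)$. By \cite{BNP}, $K_Y^2\ge16$ if $(q,p_g(Y))=(4,5)$. So there are two cases:

(I) $q=4$ and $Y=B_1\times B_2$, with $g(B_1)=g(B_2)=2$;

(II) $\chi(\OO_Y)\ge q-2$ and $K_Y^2\ge\max\{12,\,4q-6\}$.
\end{setup}

\begin{lem}\label{three}
The following inequalities hold:

(1) $K_X^3\le64(N-\chi(\OO_Y))$;

(2) $K_X^3\ge6(\gamma-1)K_Y^2$;

(3) $K_X^3\ge\frac32L^2\cdot D$.
\end{lem}
\begin{proof}
By \cite{Ko}, $R^1h_*\omega_{X'}=\omega_Y$, and $h_*\omega_{X'}$ has no higher direct images on $A$. Generic vanishing \cite{Ha} gives $\chi(a_*\omega_{X'})\le N$. Thus $\chi\le N-\chi(\OO_Y)$, and (1) follows from \eqref{MY}.

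Lemma \ref{psi} gives $L^3\ge(D+P)^3\ge3D^2\cdot P$. This is (2), a case of Kawamata's product inequality for volumes. It also gives
$$L^3\ge L^2\cdot(D+P)\ge L^2\cdot D+L\cdot P\cdot D.$$
We have $D^3=0$, $D^2\cdot L>0$ and $D^2\cdot(L-P)=0$. The Hodge index theorem for the form $(x,y)\mapsto x\cdot y\cdot D$ yields $(L-P)^2\cdot D\le0$. So $2L\cdot P\cdot D\ge L^2\cdot D$, and (3) follows.
\end{proof}

\begin{prop}\label{product}
In case (I), either (i) of Proposition \ref{pencil} holds, or $\chi\le N-1$ and $K_X^3\le48(N-1)$.
\end{prop}
\begin{proof}
We may assume that (ii) of Proposition \ref{pencil} holds for both pencils $h_i:X\to B_i$. Their general fibers $S_i$ are smooth minimal surfaces with $p_g(S_i)=N$. Each is fibered in curves of genus $\gamma$ over a curve of genus $2$, so
\begin{equation}\label{chiS}
\gamma-1\le\chi(\OO_{S_i})\le N-1.
\end{equation}
Riemann--Roch on $B_1$ gives
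\begin{equation}\label{neg}
\chi-\chi(\OO_{S_1})=\deg h_{1*}\omega_{X/B_1}-\deg R^1h_{1*}\omega_{X/B_1}\le0.
\end{equation}
Put $K_i=h_i^*K_{B_i}\equiv2S_i$, $H=K_X-K_1$ and $P_X=\pi_*P$. The divisor $H$ is nef by \cite[Theorem 1.4]{Oh}.

On the smooth locus of $X$, filter $\Omega_X^1$ by the saturations of $\OO(K_1)$ and of $\OO(K_1)\oplus\OO(K_2)$. Let $x_1,x_2,x_3$ be the first Chern classes of the graded pieces. Then $x_1-K_1$ is effective and supported in fibers of $h_1$, and $x_2-K_2$ is effective. By Lemma \ref{psi}, $x_3-P_X$ is $\Q$-effective.

Restrict to a general member $R$ of a very ample system, and compute on $R$. The graded pieces remain torsion free, so $c_2(X)\cdot R\ge\sum_{i<j}x_ix_j$. We have $x_1^2\le0$ by Zariski's lemma. The class $P_X|_R$ is nef, being the push-forward of a nef class on $\pi^{-1}(R)$.

Let $Q_2,Q_3$ be the positive parts of the Zariski decompositions of $x_2,x_3$ on $R$. Then $x_i^2\le Q_i^2$, and the classes $Q_2-K_2$, $Q_3-P_X$ and $H-Q_2-Q_3$ are pseudo-effective. In particular $H^2\ge(Q_2+Q_3)^2$. Therefore
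\begin{align*}
2c_2(X)\cdot R&\ge(K_1+H)^2-Q_2^2-Q_3^2\\
&\ge2K_1H+2Q_2Q_3\ \ge\ 2K_1H+2K_2P_X.
\end{align*}
Letting the ray of $R$ tend to that of $H$, we obtain on $X$
$$c_2(X)\cdot H\ge K_1\cdot H^2+K_2\cdot P_X\cdot H.$$
Here $c_2(X)\cdot H=24\chi-2c_2(S_1)$ and $K_1\cdot H^2=2K_{S_1}^2$. By Noether's formula,
$$24\big(\chi-\chi(\OO_{S_1})\big)\ge K_2\cdot P_X\cdot H\ge0.$$
Together with \eqref{neg}, this gives $\chi=\chi(\OO_{S_1})$ and $S_2\cdot P_X\cdot H=0$.

On $\pi^{-1}(S_2)$, the nef classes $\pi^*H$ and $P$ are thus orthogonal, and they have the same degree on $G$. Their difference has nonpositive square by the Hodge index theorem, so $H^2\cdot S_2=0$. Hence $H$ is not big, that is, $H^3=0$. Since $H|_{S_2}=K_{S_2/B_1}$, we also get $K_{S_2}^2=8(\gamma-1)$. By symmetry $K_{S_1}^2=8(\gamma-1)$. Therefore
$$K_X^3=H^3+3H^2\cdot K_1=6K_{S_1}^2=48(\gamma-1),$$
and we conclude by \eqref{chiS}.
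\end{proof}

The next fact is known from work of Weissauer on Gauss maps. We include a proof.

\begin{lem}\label{gauss}
Let $\Lambda$ be the variety of pairs $(z,\alpha)\in Z_{\rm sm}\times H^0(\Omega_A^1)$ with $\alpha|_{T_zZ}=0$. Then $\Lambda$ dominates $H^0(\Omega^1_A)$.
\end{lem}
\begin{proof}
The variety $\Lambda$ is smooth and irreducible of dimension $q$. Suppose that its image $C$ has codimension $k>0$. The form $\langle\alpha,dz\rangle$ vanishes on $\Lambda$, and so does its differential. So the tangent spaces of the $k$-dimensional fiber over a general $\alpha\in C$ are all equal to the annihilator of $T_\alpha C$. The components of this fiber are therefore open subsets of translates of an abelian subvariety of dimension $k$. As $A$ has only countably many abelian subvarieties, one of these stabilizes $Z$, a contradiction.
\end{proof}

\begin{prop}\label{IIs}
In case (II), assume that $F$ is a surface. Then either $p_g(F)=1$, or $q=4$ and $p_g(F)\le27$.
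\end{prop}
\begin{proof}
If $g(W)\ge2$, then $p_g(F)=1$ by Lemma \ref{rank}. So assume $g(W)\le1$.

If $f(G)=W$, then $H^0(K_{X'})$ injects into $H^0(K_G)$, so $N\le\gamma$. Lemma \ref{three} then gives $72(N-1)\le K_X^3\le64(N-2)$, which is absurd. Hence $f$ factors through a rational map $Y\dashrightarrow W$. Its general fiber has a smooth model $T$ of genus $\tau\ge2$, and $F$ is fibered over $T$ with general fiber $G$.

{\bf Case 1.} $g(W)=1$. We show that this is impossible.

By \ref{dec}, $f_*\omega_{X'}$ is a direct sum of indecomposable ample bundles and torsion line bundles. Its $N\ge2$ sections generate a subsheaf of rank one. So there is exactly one ample summand. It has degree $N$ and contains a line bundle of degree $N$. Being semistable, it has rank one.

After an \'etale base change we get $\tilde f:\tilde X\to\tilde W$ with
$$\tilde f_*\omega_{\tilde X}=\mathcal A\oplus\OO^{\oplus m},$$
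where $\mathcal A$ is a line bundle of degree at least $2$. In particular $H^0(K_{\tilde X})\to H^0(K_F)$ is surjective.

By the Leray spectral sequence, $H^2(\OO_{\tilde X})$ surjects onto the space of sections of $R^2\tilde f_*\OO_{\tilde X}=\mathcal A^{-1}\oplus\OO^{\oplus m}$. So its image in $H^2(\OO_F)$ is the annihilator of the line of $H^0(K_F)$ defined by $\mathcal A$. Conjugating, we find holomorphic 2-forms $\eta_1,\dots,\eta_m$ on $\tilde X$ whose restrictions to $F$ span a complement of this line. Hence
\begin{equation}\label{span}
H^0(K_{\tilde X})=H^0(\mathcal A)+\langle\eta_1\wedge\alpha,\dots,\eta_m\wedge\alpha\rangle
\end{equation}
when $\alpha$ is the pull-back of a nonzero 1-form on $W$. This is an open condition, so \eqref{span} holds for general $\alpha\in H^0(\Omega^1_A)$.

By Lemma \ref{gauss}, we may choose such an $\alpha$ vanishing on $T_zZ$ for a general point $z\in Z$. Then all $\eta_i\wedge\alpha$ vanish along a curve $G\subset\tilde X$ lying over $z$. By \eqref{span}, the map $H^0(K_F)\to H^0(K_G)$ has rank at most one. Since $\gamma\ge2$, this contradicts Lemma \ref{rank} for $F\to T$.

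{\bf Case 2.} $W=\mathbb P^1$.

Xiao's theorem gives $\tau\ge2q-1$. Put $\delta=\chi(\OO_F)-(\gamma-1)(\tau-1)\ge0$. The slope inequality \cite{X2} for $F_0\to T$ gives
\begin{equation}\label{slope}
K_{F_0}^2\ge8(\gamma-1)(\tau-1)+2\delta.
\end{equation}
Put $n=N-1$. If $q\ge5$, then $K_{F_0}^2\ge64$. On the other hand, \eqref{surf} and Lemma \ref{three}(1) give
$$K_{F_0}^2\le64\,\frac{(n-2)(n+1)^2}{n^3}<64.$$
So $q=4$, $\tau\ge7$, and
$$K_{F_0}^2\le64\,\frac{(n-1)(n+1)^2}{n^3}\le64\cdot\frac{32}{27}<76.$$
By \eqref{slope}, $\gamma=2$ and $\delta\le41-4\tau$. Since $q(F)\le\gamma+\tau$, we get $p_g(F)\le2\tau+\delta\le27$.
\end{proof}

\begin{prop}\label{IIc}
In case (II), assume that $F$ is a curve. Then $g(F)\le97$. Moreover $g(F)\le64$ if $q\ge5$, and $g(F)\le17$ if $q\ge19$.
\end{prop}
\begin{proof}
Put $m=N-2$. By Lemma \ref{three}(1), $K_X^3\le64m$, and $K_X^3\le64(m-1)$ if $q\ge5$. Since $(2m+1)(m-1)<2m^2$, the first two bounds follow from \eqref{curve}.

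Now let $q\ge19$. We have $M^2\equiv dF$, where $d=\Delta^2\ge m$.

Assume first that $W$ is not ruled. Then $K_W$ is $\Q$-effective. Clifford's theorem on a general member of $|\Delta|$ gives $d\ge2m$. Lemma \ref{psi}(2), applied to $f$ and the zero divisor, gives $L\cdot F\ge2g(F)-2$. So
$$2m(2g(F)-2)\le L\cdot M^2\le K_X^3\le64m,$$
and $g(F)\le17$.

We finish by showing that $W$ cannot be ruled. If it is, then $W$ is not birational to $Y$, so $T=h(F)$ is a curve. Let $\epsilon$ be the degree of $F\to T$. By Lemma \ref{three}(3),
$$d\,\epsilon\,K_Y\cdot T=M^2\cdot D\le L^2\cdot D\le\tfrac23K_X^3\le\tfrac{128}3m.$$
Thus $\epsilon K_Y\cdot T\le42$. Also $K_Y^2\ge70$, so $T^2\le(K_Y\cdot T)^2/70$ by the Hodge index theorem. Let $l$ be a general curve of a ruling of $W$, and put $S=f^{-1}(l)$.

Suppose $h(S)=Y$. The curves $T$ coming from general points of $l$ then move in a linear system. Two of them span a linear pencil with irreducible general member. Xiao's theorem gives
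$$72\le4q-4\le K_Y\cdot T+T^2\le42+25,$$
a contradiction.

Suppose $h(S)=T$. Then $S$ is fibered over $T$ in curves $G$, and $\epsilon=(F\cdot G)_S$ is the degree of $G\to l$. So $\epsilon\ge2$, $K_Y\cdot T\le21$, $T^2\le6$ and $p_a(T)\le14$. The general curves $T$ therefore map into translates of a fixed abelian subvariety $A_0\subset A$ of dimension at most $14$. The image of $Y$ in $A/A_0$ is a curve generating $A/A_0$. This gives a pencil of genus at least $5$, contrary to \ref{red}.
\end{proof}

\begin{setup}\label{end}{\bf Proof of Theorem \ref{main}.}
Case (II) is settled by Propositions \ref{IIs} and \ref{IIc}. In case (I) we have $q=4$, and by Proposition \ref{product} we may assume $\chi\le N-1$ and $K_X^3\le48(N-1)$. If $F$ is a surface, Lemma \ref{P2} gives
$$p_g(F)\le26+\frac3{N-1}\le29.$$
If $F$ is a curve, \eqref{curve} gives
$$2g(F)-2\le144\,\frac{N-1}{N-2}\le288.$$
Sharpness is shown in Examples \ref{q4} and \ref{28}. \qed
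\end{setup}

\begin{rem}\label{small}
The same tools lower the bounds of \cite{CH} for $q\le3$, though we do not claim sharpness there. One always has $\chi\le N+q-1$. For $q=3$, either Theorem \ref{free}(a) applies or $\chi\le N$, by \cite[Proposition 2.2]{CH}. So \eqref{MY}, \eqref{curve} and Lemma \ref{P2} give, for $q=0,1,2,3$ respectively,
$$g(F)\le193,\ 289,\ 385,\ 289\qquad\text{and}\qquad p_g(F)\le33,\ 68,\ 103,\ 70.$$
\end{rem}

\section{\bf Examples}

The first example is a quotient of a product of curves, like \cite[Example 4.1]{CH}.

\begin{exmp}\label{q4}{\bf $q=4$, with $g(F)=145$ or $p_g(F)=29$.}
Let $\Gamma=\Z_2^2$, with nontrivial characters $\chi_1,\chi_2,\chi_3$. Take a curve $B$ of genus $2$ with Weierstrass points $p_1,\dots,p_6$. The classes $p_{2i-1}-p_{2i}$ define an \'etale $\Gamma$-cover $C\to B$. The $\chi_i$-eigenspace of $H^0(K_C)$ is spanned by one form $u_i$, whose divisor is the pull-back of $p_{2i-1}+p_{2i}$.

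For $\gamma=3$ let $G$ be the Fermat quartic, and for $\gamma=2$ let $G$ be the curve $y^2=x^6-1$. In both cases $\Gamma$ acts by sign changes of the coordinates. Then $H^0(K_G)$ has a basis $w_1,\dots,w_\gamma$ of eigenforms with distinct nontrivial characters, say $\chi_1,\dots,\chi_\gamma$. The divisors of the $w_i$, like those of the $u_i$, are reduced and pairwise disjoint.

Let $(g_1,g_2)\in\Gamma^2$ act on $C\times C\times G$ as $(g_1,g_2,g_1g_2)$. The action is free. The quotient $X$ is smooth with $K_X$ ample, and
$$q(X)=4,\qquad K_X^3=48(\gamma-1),\qquad\chi(\omega_X)=\gamma-1.$$
The forms $s_i=u_i\boxtimes u_i\boxtimes w_i$, $1\le i\le\gamma$, are a basis of $H^0(K_X)$. At any point, each of the three factors causes at most one $s_i$ to vanish.

Let $\gamma=3$. At each base point of $|K_X|$, the $s_i$ are local coordinates. So the canonical map dominates $\mathbb P^2$, and its general fiber is a smooth connected complete intersection of two canonical divisors. Thus $2g(F)-2=3\cdot96$, and $g(F)=145$.

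Let $\gamma=2$. Along the base curve, $ds_1$ and $ds_2$ are independent except at finitely many points, where one of them is nonzero. So a general $F\in|K_X|$ is smooth, and it is connected since $K_X$ is ample. We have $h^0(2K_X)=27$ and $h^1(K_X)=4$. Hence $p_g(F)=27-2+4=29$.
\end{exmp}

\begin{prop}\label{fpp}
There is a smooth surface $S$ with $K_S$ ample, $q(S)=0$, $p_g(S)=2$ and $K_S^2=27$, whose general canonical curve is smooth of genus $28$.
\end{prop}
\begin{proof}
Let $\Sigma$ be a fake projective plane of type $(a=15,\,p=2,\,\{3,5\},\,(D3)_3)$ in the classification of \cite{PY,CS}. We use the following facts.

(a) $\Aut(\Sigma)=\langle\sigma\rangle\cong\Z_3$ and $H_1(\Sigma,\Z)\cong\Z_3$, and $\Sigma$ has no curve of self-intersection $1$ \cite[Table 1 and Theorem 1.3]{CK}.

(b) $\Sigma$ is a quotient of the ball by an arithmetic lattice in the projective unitary group of a division algebra $\mathcal D$, of degree $3$ over $\ell=\Q(\sqrt{-15})$ \cite{PY}. In particular, the elements of its commensurator are represented by unitary similitudes in $\mathcal D\subset M_3(\C)$.

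(c) The $\Aut(\C)$-orbit of $\Sigma$ consists of $2$ or $4$ surfaces \cite{St}.

Let $t$ generate the torsion of $\operatorname{Pic}(\Sigma)$, and let $S\to\Sigma$ be the associated \'etale triple cover. A nonzero eigenform $\alpha\in H^0(\Omega_S^1)$ would give a nonzero class $i\alpha\wedge\bar\alpha$ of square zero on $\Sigma$. This is impossible, as $b_2(\Sigma)=1$. So $q(S)=0$, $p_g(S)=2$ and $K_S^2=27$.

The pencil $|K_S|$ is spanned by the pull-backs of the unique curves $D_\pm\in|K_\Sigma\pm t|$. Since $K_\Sigma$ is numerically three times the ample generator, (a) shows that these curves are reduced and irreducible. Let $\Xi$ be the set of their common singular points. By Bertini's theorem it suffices to prove $\Xi=\emptyset$. As $D_+\cdot D_-=9$, the set $\Xi$ has at most two points, so $\sigma$ fixes each of them.

For $p\in\Sigma$, consider all pairs of finite \'etale maps $\pi_1,\pi_2:(\Sigma',p')\to(\Sigma,p)$. Let $k(p)\subset\C$ be the field generated over $\ell$ by the determinants of the maps $d\pi_2\circ d\pi_1^{-1}$ of $T_p\Sigma$. These numbers are the Jacobians, at a lift $z$ of $p$, of the elements of the commensurator that fix $z$.

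Suppose $p\in\Xi$. The lift of $\sigma$ fixing $z$ is represented by some $x\in\mathcal D\setminus\ell$ with $x^3\in\ell$. The elements of $\mathcal D$ preserving the line $z\subset\C^3$ form a division subalgebra. The eigenvalue $\lambda$ on $z$ embeds it in $\C$, so it is the cubic field $\ell(x)$. The Jacobian of $y\in\ell(x)^\times$ at $z$ is $\det(y)/\lambda(y)^3$, with $\det(y)\in\ell$. The field $\ell(x)$ is stable under the involution, and its unitary elements are Zariski dense in a maximal torus of $GL_3$. So they do not all have their cube in $\ell$. It follows that $k(p)=\ell(\theta)$, where $\theta=\lambda(x)$.

Let $\zeta$ be a primitive cube root of unity. Since $\theta^3\in\ell$ and $\zeta\notin\ell$, the three fields $\ell(\zeta^j\theta)$ are distinct. By (c), the stabilizer of $\Sigma$ in $\Aut(\C/\ell(\zeta))$ has index dividing $4$. So it contains an element $s$ with $s(\theta)=\zeta\theta$. An isomorphism $\Sigma^s\cong\Sigma$ makes $s$ act on the points of $\Sigma$. The definitions of $\Xi$ and $k(p)$ are algebraic and intrinsic, so $s^j(p)\in\Xi$ and $k(s^j(p))=\ell(\zeta^j\theta)$. Then $\Xi$ has at least three points, a contradiction.
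\end{proof}

\begin{exmp}\label{28}{\bf Any $q\ge2$, with $g(F)=28$ or $p_g(F)=1$.}
Let $C$ be a curve of genus $q$ and put $X=S\times C$, with $S$ as in Proposition \ref{fpp}. Then $q(X)=q$ and $p_g(X)=2q$. The curve $F$ is a general canonical curve of $S$, so $g(F)=28$. If instead $S$ is a canonically polarized surface with $q(S)=0$ and $p_g(S)=1$, then $F=S$.
\end{exmp}

The last example is a variant of \cite[Example 2.3]{CJ}, which goes back to constructions of Ein--Lazarsfeld and J.~A.~Chen--Hacon.

\begin{exmp}\label{q3}{\bf $q=3$, with unbounded fibers.}
For $i=1,2,3$, let $C_i\to E_i$ be a double cover of an elliptic curve, branched along a reduced member of $|2\Theta_i|$, where $\deg\Theta_i=d_i>0$. Write $\C(C_i)=\C(E_i)(\sqrt{f_i})$. For $i=1,2$, let $\sqrt{e_i}$ define the \'etale cover of $E_i$ given by a line bundle $P_i$ of order $2$. Let $V$ be a smooth model of the cover of $A=E_1\times E_2\times E_3$ obtained by adjoining $\sqrt{f_1f_2}$ and $\sqrt{f_1f_3e_1e_2}$.

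This cover is a quotient of a product of three curves of genus at least $2$. The only nontrivial element with fixed points is an involution, which gives points of type $\frac12(1,1,1)$. So $V$ is of general type. The direct image of $\omega_V$ on $A$ is
\begin{multline*}
\OO_A\oplus(\Theta_1\boxtimes\Theta_2\boxtimes\OO)\oplus\big((\Theta_1\otimes P_1)\boxtimes P_2\boxtimes\Theta_3\big)\\
\oplus\big(P_1\boxtimes(\Theta_2\otimes P_2)\boxtimes\Theta_3\big).
\end{multline*}
The last two summands have no cohomology. So $q(V)=3$, and the canonical map of $V$ is induced by that of the surface of general type $S'$ defined by $\sqrt{f_1f_2}$. The general fiber of $V\to S'$ is $C_3$.

If $d_1,d_2\ge2$, then $F=C_3$ has genus $d_3+1$. If $d_1=d_2=1$, then $p_g(V)=2$, and $F$ is fibered in copies of $C_3$ over a curve of genus at least $2$. So $p_g(F)\ge d_3+1$. In both cases $d_3$ is arbitrary.
\end{exmp}

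\begin{question}
Is $g(F)\le28$, respectively $p_g(F)=1$, for every 3-fold of general type with $q\ge5$ whose canonical map is of fiber type?
\end{question}

By Theorems \ref{main} and \ref{free}, a counterexample would have a surface as Albanese image and no pencil of genus at least $3$. If it had a Gorenstein minimal model, then $F$ would be a curve and $q\le18$.

\end{document}
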